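\documentclass[11pt]{llncs}

\usepackage{a4wide}
\usepackage{boxedminipage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\bs{\setminus}
\def\eps{\varepsilon}

\title{Token Sliding is PSPACE-Complete on Graphs of\\ Bounded Feedback Vertex Set Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The {\sc Token Sliding} problem asks whether one independent set of a graph can be turned into another by sliding tokens along edges, such that the tokens always form an independent set. It can be solved in linear time on forests. We prove that it is PSPACE-complete on graphs that become forests after deleting at most 38 vertices. Hence, unless P${}={}$PSPACE, the problem is not even in XP when parameterized by the feedback vertex set number. The same graphs may require a number of slides that is exponential in a root of their size. In contrast, a short argument shows that {\sc Token Jumping} is fixed-parameter tractable for this parameter. Our reduction stores each bit as a vacant vertex that cannot move on its own, and uses a controller of constant size to steer four other vacant vertices that read and write these bits.
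\end{abstract}

\section{Introduction}\label{sec:intro}

In a reconfiguration problem we are given two solutions of the same instance, and we must decide whether a series of small changes leads from the first to the second through solutions only. Independent sets are among the most studied solutions in this setting; see the survey~\cite{BMNS22}. We view an independent set as a placement of tokens on vertices. A {\em jump} moves one token to an unoccupied vertex, such that the new placement is again independent. A {\em slide} is a jump along an edge. This gives the following problem, which goes back to Hearn and Demaine~\cite{HD05}.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{Token Sliding}\\[2pt]
\begin{tabular}{ r p{0.8\textwidth}}
\textit{~~~~Instance:} &a graph $G$ with two independent sets $I$ and $J$ of the same size.\\
\textit{Question:} &is there a sequence of slides that turns $I$ into $J$?
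\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
Replacing slides by jumps gives the {\sc Token Jumping} problem of Kami\'nski, Medvedev and Milani\v{c}~\cite{KMM12}.

Both problems are easy on forests. For {\sc Token Jumping} the answer is always yes~\cite{KMM12}, and for {\sc Token Sliding} Demaine et al.~\cite{D15} gave a linear-time algorithm. Much effort has gone into finding out how far these results extend. Wrochna~\cite{Wr18} proved that both problems are PSPACE-complete on graphs of bounded bandwidth, and thus of bounded treewidth. Van der Zanden~\cite{Za15} showed that these graphs may in addition be taken planar and subcubic. Recently, Abbas et al.~\cite{AHMS26} proved NP-hardness of both problems for treewidth~4, and Mouawad and Siebertz~\cite{MS26} proved that {\sc Token Sliding} is PSPACE-complete on outerplanar graphs of pathwidth at most~5; see also~\cite{Small26}.

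So bounding the treewidth does not help, and one is led to a stricter measure of the distance to a forest. The {\em feedback vertex set number} of a graph is the least number of vertices whose deletion leaves a forest. The hardness results cited above do not bound this number. If it is bounded, then {\sc Token Sliding} is fixed-parameter tractable in the number of tokens. This follows from work of Bartier, Bousquet and Mouawad~\cite{BBM23}, as pointed out in~\cite{BGLM24}. For sliding {\em dominating} sets, Bousquet et al.~\cite{BDMMP25} proved XL-completeness when the parameter is the number of tokens plus the feedback vertex set number. Neither result answers the following question, which to our knowledge was open.

\medskip
\noindent
{\it Can {\sc Token Sliding} be solved in polynomial time on every class of graphs of bounded feedback vertex set number?}

\subsection{Results}

We show that the answer is no, unless P${}={}$PSPACE.

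\begin{thm}\label{thm:main}
{\sc Token Sliding} is PSPACE-complete on graphs that have a feedback vertex set of size at most~$38$, even if such a set is given.
\end{thm}

On trees, $O(N^2)$ slides suffice whenever there is a solution, where $N$ is the number of vertices~\cite{D15}. Our reduction shows that with 38 extra vertices $2^{\Omega(N^{1/4})}$ slides may be needed (Corollary~\ref{cor:long}). We also show that the situation for jumps is very different. This result has a much easier proof, and we include it for contrast.

\begin{thm}\label{thm:jump}
{\sc Token Jumping} can be solved in $2^{O(f)}N^{O(1)}$ time on graphs with $N$ vertices and feedback vertex set number~$f$.
\end{thm}

\subsection{Methodology}

We prove Theorem~\ref{thm:jump} in Section~\ref{sec:jump}, using the contracted solution graphs of Bonsma and Paulusma~\cite{BP19}. This theorem also explains a difficulty in proving Theorem~\ref{thm:main}. Many reductions, such as the one in~\cite{Wr18}, keep the tokens under control by using maximum independent sets. For such sets every jump is a slide, so by Theorem~\ref{thm:jump} these reductions cannot work here. We must leave room for additional tokens. However, a token that is meant to block a passage may then slide into that room and stop blocking.

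We deal with this in Section~\ref{sec:gates}, where we introduce {\em gate systems}. A gate system consists of {\em cells}, most of which hold a token, and {\em gates}, through which tokens pass between cells. The moving objects are the vacant cells, called {\em holes}. A single token, the {\em controller}, decides which gates are open. The controller can be made to pass a test of the form ``some gate of this type can be used''. We give a condition under which it cannot escape.

In Section~\ref{sec:formula} we simulate a Boolean formula. Every variable is stored as a hole that cannot move without the help of a second hole. Help comes from four holes called {\em heads}, which start at four vertices of the feedback vertex set and walk down long paths. The tests of the controller keep the heads in step, so the length of a path serves as an address. Three heads check the clauses that contain a variable, and then the fourth head may flip that variable.

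Some of the ingredients have appeared before. Blocking a vertex by two tokens underlies the rigid tokens of Demaine et al.~\cite{D15}. Mouawad and Siebertz~\cite{MS26} use free space as a moving agent. Synchronizing heads by numbering their positions modulo~3 is a feature of the tape reconfiguration problem of Bousquet et al.~\cite{BDMMP25}. In that problem the information lies in the positions of the heads, and a constant number of heads gives only polynomially many configurations. In our construction four heads operate on an unbounded number of stored bits.

\section{Preliminaries}\label{sec:pre}

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of a vertex~$v$, we let $N[v]=N(v)\cup\{v\}$, and we let $N(S)=\bigcup_{v\in S}N(v)$. A set $X\subseteq V(G)$ is a {\em feedback vertex set} if $G-X$ is a forest. An independent set is also called a {\em configuration}, and its vertices are {\em occupied}. Every slide can be undone by a slide. We will often use that no token can slide to a vertex with two occupied neighbors.

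A {\em solution} of a formula in conjunctive normal form (CNF) is a satisfying assignment. Two solutions are {\em adjacent} if they differ on exactly one variable. This defines the {\em solution graph} of the formula. We need the following results of Gopalan et al.

\begin{thm}[\cite{GKMP09}]\label{thm:sat}
It is PSPACE-complete to decide whether two given solutions of a given 3-CNF formula lie in the same component of its solution graph. Moreover, for every even~$n$ there is a 3-CNF formula with $n$ variables and $O(n^2)$ clauses whose solution graph is a path of length $2^{\Omega(n)}$.
\end{thm}

\section{Token Jumping}\label{sec:jump}

Suppose that the nodes of a graph are labeled. A {\em label component} is a maximal connected set of nodes with the same label. If the nodes are the solutions of a reconfiguration problem, then contracting every label component gives the {\em contracted solution graph}~\cite{BP19}. Two solutions are joined by a path if and only if their label components are joined by a path in the contracted graph.

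\medskip
\noindent
{\it Proof of Theorem~\ref{thm:jump}.}
Let $k=|I|=|J|$. We compute a feedback vertex set $X$ of size $f$ in $2^{O(f)}N^{O(1)}$ time (see~\cite{CFK15}) and let $F=G-X$. We label every independent set of size $k$ by its intersection with~$X$. The sets with label $S$ correspond to the independent sets of size $k-|S|$ in the forest $F-N(S)$. In a forest, any two independent sets of the same size are connected by jumps~\cite{KMM12}. Hence there is at most one label component for each $S\subseteq X$.

It remains to find the edges of the contracted graph. Every jump leads from a set $L\cup\{u\}$ to a set $L\cup\{v\}$, where $|L|=k-1$. We try all choices of $R=L\cap X$ and of distinct vertices $u,v\notin R$ for which $|R|\le k-1$ and both $R\cup\{u\}$ and $R\cup\{v\}$ are independent. A suitable set $L$ exists if and only if the forest $F-(N(R)\cup N[u]\cup N[v])$ has an independent set of size $k-1-|R|$. This can be checked in linear time. If it holds, then we join the labels $(R\cup\{u\})\cap X$ and $(R\cup\{v\})\cap X$. There are at most $2^fN^2$ choices. Finally we check whether $I\cap X$ and $J\cap X$ are in the same component.\qed

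\section{Gate Systems}\label{sec:gates}

A {\em gate system} consists of
\begin{itemize}
\item a finite set $\C$ of {\em cells};
\item a family of subsets of $\C$ of size 2 or 3, called {\em gates};
\item a graph $\Gamma$, called the {\em control graph}, whose nodes are properly colored with colors 0 and~1;
\item for every gate an edge of $\Gamma$, called its {\em type}.
\end{itemize}
A {\em state} is a pair $(s,H)$, where $s$ is a node of $\Gamma$ and $H\subseteq\C$. The cells in $H$ are the {\em holes}. The intended move is to cross an edge $\eps$ of $\Gamma$, using a gate of type $\eps$ in which all cells but one are holes. The holes inside that gate may be rearranged during the move. In this section we build a graph in which such moves can be carried out, and we bound what else can happen.

\subsection{The Graph of a Gate System}\label{ssec:graph}

The graph $G$ of a gate system has the following four parts.
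\begin{itemize}
\item {\em Cells and gates.} Every cell and every gate is a vertex. A gate is adjacent to the cells that it contains.
\item {\em The control clique.} The set $Q=V(\Gamma)\cup E(\Gamma)$ is a clique of $G$. A node of $\Gamma$ is adjacent to all gates. An edge $\eps$ of $\Gamma$ is adjacent to all gates whose type is not~$\eps$.
\item {\em Buffers.} For $\gamma\in\{0,1\}$, the buffer $B_\gamma$ consists of a triangle $y_\gamma z_\gamma c_\gamma$ and a vertex $u_\gamma$ adjacent to~$c_\gamma$. The vertex $y_\gamma$ is adjacent to all gates. Every node of $\Gamma$ with color $\gamma$ is adjacent to $y_\gamma$, $z_\gamma$ and~$u_\gamma$.
\item {\em Barriers.} Call two elements of $Q$ {\em incident} if one is an edge of $\Gamma$ and the other is an end of that edge. For every unordered pair of distinct elements $q,q'\in Q$ that are not incident, we add two new vertices $a_{qq'}$ and $a_{q'q}$ and the path $q,a_{qq'},a_{q'q},q'$. The two new vertices form a {\em barrier}.
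\end{itemize}
There are no other edges. Note that $B_\gamma$ holds at most two tokens. If it holds two, then they are on $u_\gamma$ and on one of $y_\gamma,z_\gamma$.

Let $(s,H)$ be a state and let $\gamma$ be the color of~$s$. A configuration {\em represents} $(s,H)$ if it consists of
\begin{itemize}
\item the vertex $s$ and the cells in $\C\bs H$,
\item the vertex $c_\gamma$ and two vertices of $B_{1-\gamma}$, and
\item one vertex of every barrier.
\end{itemize}
The token on $s$ is the {\em controller}. Every state has a representing configuration. Two configurations that represent the same state differ only inside barriers and in the choice between $y_{1-\gamma}$ and $z_{1-\gamma}$, so they are connected by slides.

Suppose that the controller is on $q\in Q$ and that every barrier holds a token. As $Q$ is a clique, no other token can enter~$Q$. In particular, no token can leave a barrier. For every $q'\ne q$ that is not incident with $q$, the vertex $a_{q'q}$ is occupied, since $a_{qq'}$ is adjacent to the controller. So the controller cannot slide to $q'$ or to~$a_{qq'}$. On the other hand, let $q'$ be incident with~$q$. Then no barrier is attached to both $q$ and~$q'$, so all barrier tokens can be moved out of~$N(q')$. Summarizing: {\em the controller never enters a barrier, and the barriers restrict its moves inside $Q$ precisely to moves between incident elements.} We use this below without further mention.

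\subsection{Moves of a Gate System}

We first show that the intended moves are possible.

\begin{lem}[Cross]\label{lem:cross}
Let $\eps=ss'$ be an edge of $\Gamma$, let $H\subseteq\C$, and let $g$ be a gate of type $\eps$ with $|g\bs H|=1$. For every $w'\in g$, a configuration that represents $(s,H)$ can be turned by slides into one that represents $(s',(H\cup g)\bs\{w'\})$.
\end{lem}

\begin{proof}
Let $g\bs H=\{w\}$, and let $\gamma$ and $\delta$ be the colors of $s$ and~$s'$. We may assume that the tokens of $B_\delta$ are on $z_\delta$ and~$u_\delta$. We perform the following slides, in this order:
\[
s\to\eps,\quad c_\gamma\to u_\gamma,\quad w\to g\to y_\gamma\to z_\gamma,\quad z_\delta\to y_\delta\to g\to w',\quad u_\delta\to c_\delta,\quad \eps\to s'.
\]
While the controller is on $\eps$, it is adjacent neither to $g$ nor to a buffer vertex. No gate other than $g$ is ever occupied. Whenever a token enters $g$, it comes from the only occupied vertex of $g\cup\{y_0,y_1\}$. Hence all slides are valid. At the end, $B_\gamma$ holds two tokens and the only token of $B_\delta$ is on~$c_\delta$.\qed
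\end{proof}

We now consider arbitrary slides. The case where the controller is on a node is easy.

\begin{lem}[Rest]\label{lem:rest}
Let $I$ represent a state $(s,H)$ such that no gate is contained in~$H$. Then every slide from $I$ either results in a configuration that represents $(s,H)$, or moves the controller to an edge of $\Gamma$ incident with~$s$.
\end{lem}

\begin{proof}
Let $\gamma$ be the color of~$s$. Every gate has two occupied neighbors, namely $s$ and a cell. So no token can enter a gate, and thus no token on a cell can move. Each of $y_\gamma,z_\gamma,u_\gamma$ has the occupied neighbors $s$ and $c_\gamma$, so no token can enter these vertices either. What remains are slides inside $Q$, inside a barrier and inside~$B_{1-\gamma}$.\qed
\end{proof}

To handle the case where the controller is on an edge, we need a set of cells to which all activity is confined. Let $H\subseteq\C$ and $\eps\in E(\Gamma)$. A set $U\subseteq\C$, possibly empty, is a {\em zone} for $(H,\eps)$ if the following conditions hold:
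\begin{itemize}
\item[(Z1)] every gate of type $\eps$ that is contained in $U$ has more than $|H\cap U|$ cells;
\item[(Z2)] every other gate of type $\eps$ has at least two cells outside $H\cup U$;
\item[(Z3)] every gate whose type is not $\eps$ has at least one cell outside $H\cup U$.
\end{itemize}
Let $s$ be an end of~$\eps$. A state $(s',H')$ is an {\em outcome} of $(s,H)$ for $\eps$ and $U$ if
\[
s'\mbox{ is an end of }\eps,\qquad H'\bs U=H\bs U,\qquad |H'\cap U|=|H\cap U|,
\]
and moreover $s'=s$ if $U=\emptyset$.

\begin{lem}[Visit]\label{lem:visit}
Let $I$ represent $(s,H)$, let $\eps$ be an edge of $\Gamma$ incident with $s$, and let $U$ be a zone for $(H,\eps)$. Consider a sequence of slides from $I$ in which the first slide moves the controller to $\eps$, the last slide moves the controller again, and no other slide moves the controller. Then the resulting configuration represents an outcome of $(s,H)$ for $\eps$ and~$U$.
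\end{lem}

\begin{proof}
Let $\K$ be the set of gates of type $\eps$ that are contained in~$U$. We consider the period in which the controller is on~$\eps$. As long as the tokens on the cells outside $U$ have not moved, every gate outside $\K$ has two occupied neighbors. Indeed, these are two cells by~(Z2), or a cell and the controller by~(Z3). So no token can enter such a gate. Since all neighbors of a cell outside $U$ are gates outside $\K$, no token can leave or enter such a cell. By induction this holds during the whole period. In particular the controller cannot slide to a gate. It is not adjacent to a buffer vertex, so its next slide takes it to an end $s'$ of~$\eps$.

Let $m$ be the current number of tokens on $U\cup\K$. Initially $m$ equals $m_0=|U\bs H|$. The total number of tokens on $U\cup\K\cup B_0\cup B_1$ is $m_0+3$ throughout. We claim that $m\le m_0$ at all times. The value of $m$ increases only when a token slides from some $y_\gamma$ to some $g\in\K$. Just before such a slide no gate is occupied, because $y_\gamma$ is occupied, and no cell of $g$ is occupied, because the slide is valid. By~(Z1), at that moment
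\[
m\le |U|-|g|<|U|-|H\cap U|=m_0.
\]
This proves the claim. It follows that the two buffers together always hold at least three tokens.

Let $\delta$ be the color of~$s'$. When the controller slides to $s'$, no gate and none of $y_\delta,z_\delta,u_\delta$ is occupied. Hence $B_\delta$ holds exactly one token, which is on $c_\delta$, the other buffer holds two tokens, and exactly $m_0$ tokens are on cells of~$U$. So the configuration represents a state $(s',H')$ with $H'\bs U=H\bs U$ and $|H'\cap U|=|H\cap U|$.

Finally, if $U=\emptyset$ then $\K=\emptyset$, so no token enters or leaves a buffer. Then $s'$ has the same color as $s$, and therefore $s'=s$.\qed
\end{proof}

\section{Simulating a Formula}\label{sec:formula}

In this section we prove Theorem~\ref{thm:main}. We first bring the formula into a convenient form (Section~\ref{ssec:normal}) and define its gate system (Section~\ref{ssec:system}). We then characterize the states that can occur (Section~\ref{ssec:invariant}) and combine the results (Section~\ref{ssec:proof}).

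\subsection{Normal Formulas}\label{ssec:normal}

A {\em normal formula} is a CNF formula whose variables are divided into {\em free} and {\em fixed} variables, such that
\begin{itemize}
\item[(N1)] every clause has at most three literals, on distinct variables;
\item[(N2)] two different clauses have at most one variable in common;
\item[(N3)] every free variable occurs in exactly three clauses.
\end{itemize}
For a normal formula, we require of a solution that all fixed variables are true. The next lemma uses the standard device of replacing the occurrences of a literal by a chain of implications.

\begin{lem}\label{lem:normal}
From a 3-CNF formula $\psi$ we can compute in polynomial time a normal formula $\varphi$ of linear size, and for every solution $\sigma$ of $\psi$ a solution $\sigma^+$ of $\varphi$, such that the following holds. Two solutions $\sigma$ and $\tau$ are connected in the solution graph of $\psi$ if and only if $\sigma^+$ and $\tau^+$ are connected in the solution graph of $\varphi$. In that case the distance between $\sigma^+$ and $\tau^+$ is at least the distance between $\sigma$ and~$\tau$.
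\end{lem}

\begin{proof}
We may assume that $\psi$ satisfies~(N1). For every literal $\lambda$ with $m\ge1$ occurrences we introduce new variables $\lambda_1,\ldots,\lambda_m$. We replace the $i$th occurrence of $\lambda$ by $\lambda_i$, and we add the clauses $(\neg\lambda_1\vee\lambda)$ and $(\neg\lambda_i\vee\lambda_{i-1})$ for $2\le i\le m$. Now (N1) and (N2) hold, and every variable occurs in at most three clauses. We declare all these variables free. As long as a free variable $x$ occurs in fewer than three clauses, we add a clause $(x\vee v)$, where $v$ is a new fixed variable. The resulting formula $\varphi$ is normal. We obtain $\sigma^+$ from $\sigma$ by giving every $\lambda_i$ the value of $\lambda$ and making the fixed variables true.

In a solution of $\varphi$, every $\lambda_i$ implies~$\lambda$. So every solution of $\varphi$ restricts to a solution of $\psi$, and adjacent solutions restrict to equal or adjacent solutions. This gives one direction and the bound on the distance.

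Conversely, let $\sigma$ and $\tau$ be adjacent solutions of $\psi$, and let $\lambda$ be the literal that is true under $\sigma$ and false under~$\tau$. Every clause of $\psi$ that contains $\lambda$ has another literal that is true under both assignments. So, starting from $\sigma^+$, we can make $\lambda_m,\ldots,\lambda_1$ false in this order. Next we flip the variable of~$\lambda$. Finally we make the new variables of the opposite literal true, in increasing order of their index. This is a path from $\sigma^+$ to~$\tau^+$.\qed
\end{proof}

\subsection{The Gate System of a Normal Formula}\label{ssec:system}

Let $\varphi$ be a normal formula with free variables $x_1,\ldots,x_n$. Let $C_{r,1},C_{r,2},C_{r,3}$ be the three clauses in which $x_r$ occurs.

\medskip
\noindent
{\it Cells and gates.}
For every variable $v$, free or fixed, we create two {\em literal cells}, named $v$ and~$\neg v$. We also create four {\em root cells} $\rho_1,\ldots,\rho_4$, one for each of the {\em heads} $1,\ldots,4$.

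A {\em leg of index $r$ for head $j$} consists of new cells $w_1,\ldots,w_{6r}$ and the gates $\{w_{t-1},w_t\}$ for $1\le t\le 6r$, where $w_0=\rho_j$. These gates are {\em track gates}. Both the cell $w_t$ and the gate $\{w_{t-1},w_t\}$ have {\em depth}~$t$, and the root cells have depth~0. The cell $w_{6r}$ is the {\em tip} of the leg. Every leg also gets one {\em end gate}, which contains its tip. For every $r\in\{1,\ldots,n\}$ we create the following legs.
\begin{itemize}
\item For $j\in\{1,2,3\}$ and every literal $\lambda$ of $C_{r,j}$ whose variable is not $x_r$, we create a leg of index $r$ for head~$j$. Its end gate is $\{w_{6r},\lambda,\ell\}$, where $\ell$ is a new cell, called a {\em pocket} of~$\lambda$.
\item We create one leg of index $r$ for head~4. Its end gate is $\{w_{6r},x_r,\neg x_r\}$.
\end{itemize}
The {\em track} of head $j$ consists of $\rho_j$ and the cells $w_t$ of all legs for head~$j$. The {\em store} $S_v$ of a variable $v$ consists of the cells $v$ and $\neg v$ and their pockets. A literal cell $\lambda$ and its pockets {\em stand for} the literal~$\lambda$. The tracks and stores partition the set of cells. Every end gate consists of a tip and two {\em store cells}, which lie in the same store. Different end gates have different pairs of store cells.

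\medskip
\noindent
{\it The control graph.}
The graph $\Gamma$ consists of a cycle and a path. The cycle has nodes $s_0,\ldots,s_{11}$ and edges $\eps_i=s_{i-1}s_i$, where all indices are taken modulo~12. The path has nodes $b_0=s_0,b_1,\ldots,b_4$ and edges $\eta_j=b_{j-1}b_j$ for $1\le j\le4$. So $\Gamma$ is bipartite, and it has 16 nodes and 16 edges. We assign the types as follows:
\begin{itemize}
\item a track gate of depth $t$ for head $j$ has type $\eps_{4(t-1)+j}$;
\item an end gate for head $j$ has type $\eta_j$.
\end{itemize}
Thus two track gates have the same type if and only if they belong to the same head and their depths are congruent modulo~3.

\medskip
\noindent
Let $G_\varphi$ be the graph of this gate system. It has at most $7n$ legs, each with at most $6n$ new track cells. So its size is $O(n^2+|\varphi|)$. For a solution $\sigma$ of $\varphi$, let $H_\sigma$ consist of the four root cells and the literal cells that are true under~$\sigma$. Let $I_\sigma$ be a configuration that represents $(s_0,H_\sigma)$. All sets $I_\sigma$ have the same size.

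\begin{lem}\label{lem:fvs}
The set $X=Q\cup\{y_0,y_1,\rho_1,\ldots,\rho_4\}$ is a feedback vertex set of $G_\varphi$ of size~$38$.
\end{lem}

\begin{proof}
We have $|Q|=32$, so $|X|=38$. In $G_\varphi-X$, every barrier is an isolated edge and every buffer has become an isolated path $z_\gamma,c_\gamma,u_\gamma$. The rest of the graph can be built as follows. Start with the literal cells. For every $r$, add the end gate for head~4 as a common neighbor of $x_r$ and~$\neg x_r$. Add every other end gate as a leaf at its literal cell, and add its pocket as a leaf at that gate. Finally attach to every end gate a pendant path, formed by the cells and track gates of its leg without the root. None of these steps creates a cycle.\qed
\end{proof}

\begin{lem}\label{lem:complete}
If $\sigma$ and $\tau$ are adjacent solutions of $\varphi$, then $I_\sigma$ can be turned into $I_\tau$ by slides.
\end{lem}

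\begin{proof}
Let $x_r$ be the variable on which $\sigma$ and $\tau$ differ. For $j\in\{1,2,3\}$, the literal of $x_r$ in $C_{r,j}$ is false under one of $\sigma$ and~$\tau$. So $C_{r,j}$ has another literal that is true under both. We select the corresponding leg for head~$j$. For head~4 we select the leg of index~$r$. We now apply Lemma~\ref{lem:cross} repeatedly.

For $t=1,\ldots,6r$, and for each $t$ for $j=1,\ldots,4$, we cross the edge $\eps_{4(t-1)+j}$. In doing so we move the hole on the selected leg of head $j$ from depth $t-1$ to depth~$t$. After these $24r$ crossings we are at $s_0$, and the four selected tips are holes. Each of the four selected end gates now contains exactly two holes, namely its tip and a literal cell. So we can cross $\eta_1,\eta_2,\eta_3$ without changing the set of holes. Next we cross $\eta_4$, and we move the hole in $\{x_r,\neg x_r\}$ to the other one of these two cells. We return along $\eta_4,\eta_3,\eta_2,\eta_1$ without changing the set of holes. Finally we undo the first $24r$ crossings. The resulting state is $(s_0,H_\tau)$.\qed
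\end{proof}

\subsection{The Structure of the Reachable States}\label{ssec:invariant}

In the proof of Lemma~\ref{lem:complete} the heads move exactly in step. In general this is not guaranteed. The controller may move to an edge, let a hole pass through an open gate, and return to the node that it came from. A head may also leave its track, by turning both store cells of an end gate into holes. We now define an invariant that allows for both effects.

For an integer $i\ge0$ and a head $j$, let $n_j(i)$ be the number of integers in $\{1,\ldots,i\}$ that are congruent to $j$ modulo~4. For a given $i$, these four numbers differ by at most~1.

A {\em description} of a state $(s,H)$ consists of an integer $i\ge0$, called the {\em clock}, a cell $p_j$ in the track of every head $j$, a cell $d_v\in S_v$ for every variable $v$, and a set $Z\subseteq\{1,\ldots,4\}$. We say that head $j$ is {\em engaged} if $p_j$ is a tip and the end gate that contains $p_j$ also contains one of the cells~$d_v$. The following conditions must hold.
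\begin{itemize}
\item[(D1)] Either $s=s_i$, or $i\equiv0\pmod{12}$ and $s=b_m$ for some $m\ge1$. In the second case, the heads $1,\ldots,m$ are engaged.
\item[(D2)] For every head $j$, the depth of $p_j$ differs from $n_j(i)$ by at most~1.
\item[(D3)] Every head in $Z$ is engaged.
\item[(D4)] The set $H$ consists of all cells $d_v$, the cells $p_j$ for $j\notin Z$, and, for every $j\in Z$, both store cells of the end gate that contains~$p_j$.
\end{itemize}
The {\em assignment} of a description makes true, for every variable $v$, the literal that $d_v$ stands for. For example, $(s_0,H_\sigma)$ has a description with clock~0, with $p_j=\rho_j$ for all $j$ and with $Z=\emptyset$. Every description of this state has assignment~$\sigma$, since $H_\sigma$ contains only one cell of each store.

\begin{lem}\label{lem:facts}
Every description of a state $(s,H)$ has the following properties.
\begin{itemize}
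\item[(a)] If $j\ne j'$ and both $p_j$ and $p_{j'}$ are tips, then their legs have the same index and their end gates meet different stores.
\item[(b)] If both store cells of an end gate are holes, then its tip is $p_j$ for some $j\in Z$.
\item[(c)] No gate is contained in $H$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By~(D2), the depths of $p_j$ and $p_{j'}$ differ by at most~3. Both are multiples of~6, so the two legs have the same index~$r$. The end gate of index $r$ for head~4 meets $S_{x_r}$. An end gate of index $r$ for a head $h\le3$ meets the store of a variable of $C_{r,h}$ other than~$x_r$. By~(N2), the clauses $C_{r,1},C_{r,2},C_{r,3}$ pairwise share only~$x_r$. So the two stores are different.

(b) By (a), (D3) and (D4), a store either contains exactly one hole, or its holes are the two store cells of the end gate at $p_j$ for some $j\in Z$. Different end gates have different pairs of store cells, so the claim follows.

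(c) By~(D4), the track of head $j$ contains one hole if $j\notin Z$ and no hole if $j\in Z$. So no track gate is contained in~$H$. By~(b), the same holds for end gates.\qed
\end{proof}

The next two lemmas show that the invariant is maintained when the controller visits an edge of the cycle and an edge of the path, respectively.

\begin{lem}\label{lem:cycle}
Let $(s,H)$ have a description with assignment $\sigma$, and let $\eps$ be an edge of the cycle of $\Gamma$ that is incident with~$s$. Then there is a zone $U$ for $(H,\eps)$ such that every outcome of $(s,H)$ for $\eps$ and $U$ has a description with assignment~$\sigma$.
\end{lem}

\begin{proof}
Let $i$ be the clock. Then $s=s_i$, so $\eps=\eps_{i^*}$ for some $i^*\in\{i,i+1\}$. Write $i^*=4(t-1)+j$ with $1\le j\le4$ and $t\ge0$. The gates of type $\eps$ are the track gates for head $j$ whose depth is congruent to $t$ modulo~3. We have $n_j(i)=t$ if $i^*=i$, and $n_j(i)=t-1$ if $i^*=i+1$. By~(D2), the depth of $p_j$ lies between $t-2$ and $t+1$. So every track gate that contains $p_j$ has depth between $t-2$ and $t+2$. If such a gate has type $\eps$, then its depth is therefore exactly~$t$.

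First suppose that no gate of type $\eps$ contains a hole. We take $U=\emptyset$. Then (Z1) is void, (Z2) is immediate, and (Z3) follows from Lemma~\ref{lem:facts}(c). The only outcome is $(s,H)$ itself.

Now suppose that a gate $g$ of type $\eps$ contains a hole. Then $j\notin Z$, this hole is $p_j$, and $g$ has depth~$t$. In particular $t\ge1$, and so $i^*\ge1$. If $t\ge2$ we take $U=g$. If $t=1$ we let $U$ be the union of all gates of depth~1 for head~$j$. In both cases all cells of $U$ have depth $t-1$ or $t$, and $U$ contains the only hole of the track of head~$j$. Hence (Z1) holds. Every gate of type $\eps$ that is not contained in $U$ is disjoint from $U$, and so (Z2) holds.

For (Z3), consider a gate $g'$ of another type. If $g'$ is disjoint from $U$, then we use Lemma~\ref{lem:facts}(c). If $g'$ is a track gate that meets $U$, then it has a cell of depth $t-2$ or $t+1$ in the track of head~$j$. This cell lies outside $H\cup U$. If $g'$ is an end gate that meets $U$, then it belongs to head~$j$. As $j\notin Z$, Lemma~\ref{lem:facts}(b) shows that one of its store cells lies outside $H\cup U$. So $U$ is a zone.

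In an outcome $(s',H')$, the hole $p_j$ has been replaced by a cell $p'_j\in U$, and $s'=s_{i'}$ for some $i'\in\{i^*-1,i^*\}$. Note that $i'\ge0$. We have $n_j(i')\in\{t-1,t\}$, and $n_h(i')=n_h(i)$ for all $h\ne j$. The depth of $p'_j$ is $t-1$ or~$t$. So replacing $i$ by $i'$ and $p_j$ by $p'_j$ gives a description of $(s',H')$ with the same assignment.\qed
\end{proof}

\begin{lem}\label{lem:path}
Let $(s,H)$ have a description whose assignment $\sigma$ is a solution of $\varphi$, and let $\eta_j$ be incident with~$s$. Then there is a zone $U$ for $(H,\eta_j)$ such that every outcome of $(s,H)$ for $\eta_j$ and $U$ has a description whose assignment is a solution of $\varphi$ that is equal or adjacent to~$\sigma$.
\end{lem}

\begin{proof}
We have $s\in\{b_{j-1},b_j\}$. By~(D1), the clock is a multiple of~12 and the heads $1,\ldots,j-1$ are engaged. The gates of type $\eta_j$ are the end gates for head~$j$. Consider such a gate whose tip is not~$p_j$. Its tip is not a hole, and by Lemma~\ref{lem:facts}(b) one of its store cells is not a hole either. We refer to this observation as~$(*)$.

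First suppose that head $j$ is not engaged, so $j\notin Z$. We take $U=\emptyset$. Then (Z1) is void and (Z3) follows from Lemma~\ref{lem:facts}(c). By~$(*)$, it remains to check (Z2) for an end gate $g$ whose tip is~$p_j$. Let $S_v$ be the store that $g$ meets. By Lemma~\ref{lem:facts}(a) and~(D4), the only hole in $S_v$ is~$d_v$. As head $j$ is not engaged, $d_v\notin g$. So neither store cell of $g$ is a hole, and (Z2) holds. The only outcome is $(s,H)$ itself.

Now suppose that head $j$ is engaged. Let $g$ be the end gate that contains $p_j$, and let $S_v$ be the store that $g$ meets. We take $U=g$. By Lemma~\ref{lem:facts}(a) and~(D4), the gate $g$ contains exactly two holes, and it contains all holes of $S_v$ and of the track of head~$j$. So (Z1) holds. Let $g'\ne g$ be a gate. If $g'$ is disjoint from $U$, then (Z2) follows from~$(*)$ and (Z3) follows from Lemma~\ref{lem:facts}(c). If $g'$ is a track gate that meets $U$, then its cell other than $p_j$ lies outside $H\cup U$. If $g'$ is an end gate that meets $U$, then it has a store cell in $S_v\bs g$, which lies outside $H\cup U$. If in addition $g'$ has type $\eta_j$, then its tip is a second cell outside $H\cup U$. So $U$ is a zone.

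In an outcome $(s',H')$ we have $s'\in\{b_{j-1},b_j\}$, the gate $g$ again contains two holes, and nothing has changed outside~$g$. We keep the clock and the cells $p_1,\ldots,p_4$, and we modify the rest of the description as follows.
\begin{itemize}
\item If $p_j\in H'$, then we remove $j$ from $Z$ (if present) and let $d_v$ be the other hole of~$g$.
\item If $p_j\notin H'$, then we add $j$ to $Z$ (if absent) and keep~$d_v$.
\end{itemize}
Head $j$ is still engaged. By Lemma~\ref{lem:facts}(a), so is every other head that was engaged. Hence we obtain a description of $(s',H')$. Let $\sigma'$ be its assignment.

If $j\le3$, then both store cells of $g$ stand for the same literal, so $\sigma'=\sigma$. Let $j=4$, and let $r$ be the index of the leg with tip~$p_4$. Then $v=x_r$, and $\sigma'$ agrees with $\sigma$ on all other variables. The heads $1,2,3$ are engaged, and by Lemma~\ref{lem:facts}(a) their legs have index~$r$. So each of $C_{r,1},C_{r,2},C_{r,3}$ has a literal that is true under $\sigma$ and whose variable is not~$x_r$. These are the only clauses in which $x_r$ occurs. Hence $\sigma'$ is a solution.\qed
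\end{proof}

\subsection{Proof of the Main Result}\label{ssec:proof}

We can now prove the converse of Lemma~\ref{lem:complete}.

\begin{lem}\label{lem:sound}
Let $\sigma$ and $\tau$ be solutions of $\varphi$. If $I_\sigma$ can be turned into $I_\tau$ by $L$ slides, then the solution graph of $\varphi$ has a path of length at most $L$ from $\sigma$ to~$\tau$.
\end{lem}

\begin{proof}
We follow the sequence of slides. Initially the configuration represents a state that has a description with assignment~$\sigma$. Suppose that the current configuration represents a state $(s,H)$ that has a description whose assignment is a solution. By Lemmas~\ref{lem:facts}(c) and~\ref{lem:rest}, the represented state stays the same until the controller moves to an edge $\eps$ of $\Gamma$ incident with~$s$. Let $U$ be the zone for $(H,\eps)$ given by Lemma~\ref{lem:cycle} or Lemma~\ref{lem:path}. As $I_\tau$ contains $s_0$ and $Q$ is a clique, the controller must move again. By Lemma~\ref{lem:visit}, directly after its next move the configuration represents an outcome of $(s,H)$ for $\eps$ and~$U$. This outcome has a description whose assignment is a solution that is equal or adjacent to the previous one.

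By induction we obtain a sequence of at most $L+1$ solutions, starting with $\sigma$, in which consecutive solutions are equal or adjacent. The last one is the assignment of a description of $(s_0,H_\tau)$, so it is~$\tau$.\qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{thm:main}.}
A sequence of slides can be guessed one slide at a time in polynomial space. So the problem is in PSPACE by Savitch's theorem. For hardness, let $\sigma$ and $\tau$ be solutions of a 3-CNF formula~$\psi$. We apply Lemma~\ref{lem:normal} and construct $G_\varphi$, $I_{\sigma^+}$ and $I_{\tau^+}$ in polynomial time. By Lemmas~\ref{lem:normal}, \ref{lem:complete} and~\ref{lem:sound}, this is a yes-instance of {\sc Token Sliding} if and only if $\sigma$ and $\tau$ are connected in the solution graph of~$\psi$. Lemma~\ref{lem:fvs} provides the feedback vertex set, and Theorem~\ref{thm:sat} completes the proof.\qed

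\begin{corol}\label{cor:long}
For infinitely many $N$, there is a yes-instance of {\sc Token Sliding} with $N$ vertices and feedback vertex set number at most~$38$ that requires $2^{\Omega(N^{1/4})}$ slides.
\end{corol}

\begin{proof}
We apply the reduction to the formulas in the second part of Theorem~\ref{thm:sat}, taking the two ends of the path as $\sigma$ and~$\tau$. If $\psi$ has $n$ variables, then $\varphi$ has size $O(n^2)$, and so $N=O(n^4)$. By Lemmas~\ref{lem:normal} and~\ref{lem:sound}, $2^{\Omega(n)}$ slides are needed.\qed
\end{proof}

\noindent
{\bf Remark 1.}
The trees of $G_\varphi-X$ have a simple shape. For the formulas of Lemma~\ref{lem:normal}, every variable occurs in at most three clauses. So every store is met by at most seven end gates, at most six of which have a pocket. Hence every tree of $G_\varphi-X$ has at most 15 leaves, and Theorem~\ref{thm:main} holds with this additional restriction.

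\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:main} and~\ref{thm:jump} classify both token problems for the feedback vertex set number as a parameter. We did not try to minimize the constant~38, most of which is spent on the control clique. This leaves the following questions.

\medskip
\noindent
{\it 1. What is the least $f$ such that {\sc Token Sliding} is PSPACE-complete on graphs of feedback vertex set number at most $f$? In particular, can it be solved in polynomial time for $f=1$?}

\medskip
\noindent
{\it 2. Does Theorem~\ref{thm:main} still hold for bipartite graphs, or for planar graphs, possibly with a larger constant?}

\medskip
\noindent
Our graphs are neither bipartite nor planar, as we rely on a clique to keep other tokens out of the control graph. Finally, a stored bit stays in place because the end gates have three cells, and these gates are branch vertices of the forest. It would be interesting to know whether the problem becomes tractable if deleting a bounded number of vertices leaves a disjoint union of paths.

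\end{document}
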